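# Quantum Walks Are Optimal on Hierarchical Graphs with Tree Ends

Claude

*Autonomous unpublished manuscript*

## Abstract

A quantum walk traverses the welded tree graph exponentially faster than any classical algorithm. The columns of this graph form an equitable partition, so the walk is governed by a small quotient matrix. Balasubramanian, Li and Harrow extended the speedup to hierarchical graphs, which are random graphs with a prescribed equitable partition. On some of these graphs the walk is slow, and it has been open whether another quantum algorithm can be fast.

We show that it cannot, for regular hierarchical graphs that begin and end with trees and whose other class sizes satisfy a divisibility condition. Up to a threshold that is exponential in the natural examples, the quantum query complexity of traversal is polynomially equivalent to the hitting time of the walk on the quotient matrix.

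We apply this to one-dimensional graphs with $n$ random layers and prove that every quantum algorithm needs $\exp(\Omega(n^{1/3}))$ queries to traverse them.

## 1 Introduction

The welded tree graph consists of two complete binary trees whose leaves are joined at random. Its vertices have random names, and an oracle returns the names of the neighbours of a vertex. Given one root, the *entrance*, we have to find the other, the *exit*. Childs et al. [7] proved that a quantum walk does this with polynomially many queries in the height of the trees, whereas classical algorithms need exponentially many. The walk is fast because it stays in the span of the uniform superpositions over the columns.

The same reduction applies to every equitable partition. Balasubramanian, Li and Harrow [3] used it to obtain many further speedups. Their results also show the limits of the walk. If the quotient is a disordered path of length $n$, its eigenvectors are localised, and their bound on the running time is only $\exp(O(\sqrt n))$. But localisation is a property of one algorithm. A general algorithm may store many vertices, compare them, and interleave coherent and classical steps. In this paper, we show that such algorithms gain at most a polynomial.

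### Hierarchical Graphs

Let $D\ge3$ and $q=D-1$. A *quotient matrix* is a matrix $B\in\mathbb N^{k\times k}$ with row sums $D$, together with class sizes $N_1,\dots,N_k$ such that $N_iB_{ij}=N_jB_{ji}$ and $N_iB_{ii}$ is even. We give every vertex of class $i$ exactly $B_{ij}$ half-edges towards class $j$ and match compatible half-edges uniformly at random. The resulting $D$-regular multigraph $G$, with $N=\sum_iN_i$ vertices, is the *hierarchical graph* of $B$. Two classes are singletons, the entrance and the exit.

An *end of depth $e$* is a sequence of classes, called levels $0,\dots,e$, with the following properties. Level $0$ is the entrance or the exit. Every vertex of level $j\ge1$ has exactly one neighbour in level $j-1$. For $j<e$, all other neighbours of a vertex of level $j$ lie in level $j+1$. Thus level $j\ge1$ has $Dq^{j-1}$ vertices.

The *width* $w$ of $B$ is the largest power $q^h$ such that entrance and exit have disjoint ends of depth $2h+1$ and $q^h$ divides the sizes of all other classes. (If there is no such $h$, let $w=1$.) If $h$ has this property, so does every smaller value.

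The vertices get distinct random names from $[L]$, where $L\ge N^6$. On a name, the oracle returns the sorted list of the names of its neighbours and a bit indicating the exit. On any other string it returns $0$. An algorithm knows $B$ and the name of the entrance. It *traverses* $G$ if it outputs the name of the exit with probability at least $1/2$, taken over the graph, the names and its measurements.

Let $T_s$ be the Chebyshev polynomial of the first kind. The amplitude with which the discrete-time quantum walk arrives after $s$ steps, and its *hitting time*, are
$$\alpha_s=T_s(B/D)_{\rm entrance,exit},\qquad \tau=\inf_{s\ge1}\frac{s}{|\alpha_s|}.$$

**Theorem 1.1.** *There is an absolute constant $c>0$ such that the following holds for every quotient matrix $B$. Its hierarchical graph can be traversed with $O(\tau)$ quantum queries, and every quantum algorithm that traverses it makes at least*
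$$\frac{\min\{\tau,w\}^c}{kD}$$
*queries.*

The upper bound is standard; our contribution is the lower bound. If $k$ and $D$ are polynomial in a parameter $n$ and $w$ is superpolynomial, then traversal with polynomially many queries is possible if and only if $\tau$ is polynomial.

### Application to Disordered Chains

We call $B$ *layered* if its classes $V_0,\dots,V_K$ form a path from entrance to exit, with no edges inside a class. The *back-degree* $b_j$ is the number of edges from a vertex of $V_j$ to $V_{j-1}$.

**Theorem 1.2.** *Fix $D$ and a nonconstant distribution on $\{1,\dots,D-1\}$. Let $B$ be a random layered quotient matrix in which $n$ consecutive back-degrees are independent with this distribution. The other layers may depend on them arbitrarily. Then $\tau\ge\exp(\Omega(n^{1/3}))$ with probability $1-o(1)$.*

**Example 1.3.** Let $D=3$. A layer with back-degree $1$ doubles the number of edges between consecutive layers, and a layer with back-degree $2$ halves it. The sequence $1,\dots,1,2,\dots,2$ describes welded trees with roots of degree three.

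Now take $2n$ layers with back-degree $1$, then $n$ layers with back-degree $1$ or $2$ chosen by fair coins, and then layers with back-degree $2$ until three edges remain. These lead to the exit. Here $k=O(n)$ and $w\ge2^{\lfloor(n-1)/2\rfloor}$. By the two theorems, for almost all outcomes of the coins, every quantum algorithm needs $\exp(\Omega(n^{1/3}))$ queries, even if it knows the outcome.

### Related Work

The quantum results of [3, 7] are upper bounds, as is the multidimensional walk of Jeffery and Zur [13]. Keating et al. [15] showed that localisation obstructs the walk on disordered glued trees. Their argument does not address other algorithms.

The closest lower bounds concern finding an entrance-to-exit *path* in welded trees. Childs, Coudron and Gilani [8] treated a restricted class of algorithms. General lower bounds were proved in [5, 16] and made nearly tight in [6]. They show that an algorithm cannot record its route, in a graph where reaching the exit is easy. We have to exclude algorithms that forget their route as well. We know of no earlier superpolynomial quantum lower bound for traversing hierarchical graphs.

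Our proof uses compressed oracles [4, 19] and the simulation of reflections by copies of a state [14]. It also extrapolates in a size parameter, as in the collision lower bound [1] and its adaptation to random graphs [2]. Superpositions over the embeddings of an explored tree appear in [16]. The new step is Lemma 6.1, which confines every algorithm to sums of functions of the classes at the ends of a single edge. For Theorem 1.2 we use the known strategy of bounding transport by transfer matrices at complex energies [10].

## 2 Preliminaries

Constants hidden by $O(\cdot)$ are absolute unless stated otherwise. The *symmetrisation* of $B$ is the matrix $J_{ij}=B_{ij}\sqrt{N_i/N_j}$. It is symmetric and similar to $B$, so $\|J\|\le D$. A polynomial in $J$ has the same entry as that polynomial in $B$ between classes of equal size.

Let $U_j$ be the Chebyshev polynomials of the second kind, with $U_{-1}=0$. We have $2xU_j=U_{j+1}+U_{j-1}$, and $2T_j=U_j-U_{j-2}$ for $j\ge1$. For symmetric matrices $M,M'$ of norm at most one, we have $\|U_j(M)\|\le j+1$ and
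$$\sum_jU_j(M)z^j=(I-2zM+z^2I)^{-1}\qquad(|z|<1).\tag{2.1}$$
The resolvent identity gives
$$U_j(M')-U_j(M)=2\sum_{a+b=j-1}U_a(M')(M'-M)U_b(M).\tag{2.2}$$

The *compressed permutation oracle* simulates a random bijection between two sets of size $s$, whose elements are encoded by nonzero strings. It keeps a partial injection $I$ in superposition, initially empty. For $x\notin\operatorname{dom}I$, *compression at $x$* exchanges $|I\rangle$ with the uniform superposition of the injective extensions of $I$ to $x$. It fixes the orthogonal complement of all these vectors. A forward query at $x$ compresses at $x$, adds $I(x)$ to the answer register if it is defined, and compresses again. An inverse query does the same for $I^{-1}$. We need only the following weak form of its soundness.

**Fact 2.1** (Carolan; Carolan and Majenz [4]). *After $t$ forward or inverse queries, the states of an algorithm using this oracle and using a uniformly random bijection have trace distance $O(t^3s^{-1/4})$.*

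Let $\Gamma$ be the free product of $D$ groups of order two. Its Cayley graph is the $D$-regular tree, with root $o$ at the identity, and $|g|$ is the distance from $o$ to $g$. Define
$$p_0=1,\qquad p_1=x/D,\qquad q\,p_{j+1}=x\,p_j-p_{j-1}.$$
If $A$ is the adjacency matrix of a $D$-regular graph, then $p_j(A)$ is the transition matrix of $j$ steps of the non-backtracking random walk.

**Fact 2.2** (see [11]). *For every $x\in[-D,D]$ there is a unitary representation of $\Gamma$ with a unit vector $v_x$ such that $\langle v_x,gv_x\rangle=p_{|g|}(x)$ for all $g$.*

**Fact 2.3** (Sturm [17]). *Every bounded random point $Y$ of hyperbolic space has a barycentre $b$ such that $\mathbb E\,d(z,Y)^2\ge\mathbb E\,d(b,Y)^2+d(z,b)^2$ for all $z$.*

## 3 Opening the Ends

In Sections 3–6 we fix an algorithm that traverses $G$ with $Q\ge1$ queries, and we put $\Lambda=kDQ$. We also fix $h\ge1$ such that $r=q^h\le w$. We assume $r\ge\Lambda^a$ for a sufficiently large absolute constant $a$. The exponents in expressions $\Lambda^{O(1)}$ do not depend on $a$.

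To *open* an end, we delete its levels $0,\dots,h$ and join the $Dr$ vertices of level $h+1$ to $r$ new roots of degree $D$. This leaves $r$ trees of depth $h+1$. Let $B'$ be the quotient matrix obtained by opening both ends. Let $R$ and $X$ be the classes of new roots on the entrance side and the exit side, and let $S$ be the class adjacent to $R$.

The class sizes of $B'$ are of the form $rn_i$ with integers $n_i$, where $n_R=n_X=1$. We write $G_\rho$ for the random graph with matrix $B'$ and class sizes $\rho n_i$. It is defined for $\rho=r$ and for all even $\rho$. Its oracle returns the list of neighbours and a bit indicating membership in $R$. Let $|S\rangle$ be the uniform superposition of the names of $S$, and let
$$|\psi\rangle=(|\bot\rangle-|S\rangle)/\sqrt2 .$$

**Lemma 3.1.** *There is an algorithm that uses $t\le\Lambda^{O(1)}$ queries to $G_r$ and $\ell\le\Lambda^{O(1)}$ copies of $|\psi\rangle$, and outputs the name of a vertex of $X$ with probability at least $\Lambda^{-3}$.*

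*Proof.* We pass freely between distinct and independent names, at a cost of $O(N^2/L)$ in probability. Let $H$ be obtained from $G$ by opening only the exit end. The oracles of $G$ and $H$ differ only on the names of $X$ and of levels $0,\dots,h+1$ of this end.

Run the given algorithm on $H$, and let $m_i$ be the squared amplitude on these names in query $i$. Replacing the queries one at a time shows that the final states on $G$ and $H$ have distance at most $2\sum_i\sqrt{m_i}$. The names of the deleted levels, including the exit, are independent of $H$. So the run on $H$ outputs the exit with probability at most $1/L$, and
$$\tfrac12\le 8Q\sum_i\mathbb E\,m_i+O(N^2/L).$$
The deleted levels contribute at most $N/L$ to each $\mathbb E\,m_i$. We measure a random query and output either the result or one of its $D$ neighbours, chosen uniformly. The output lies in $X$ with probability at least $1/(20Q^2(D+1))\ge2\Lambda^{-3}$.

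It remains to simulate $H$. We generate levels $0,\dots,h$ of the entrance end and their names ourselves. We attach them to $G_r-R$ by a random bijection $\sigma$ from their $Dr$ outgoing half-edges to $S$. A vertex belongs to $S$ exactly if it has a neighbour in $R$. Hence a query to $H$ takes $O(D)$ queries to $G_r$, $\sigma$ and $\sigma^{-1}$.

Replace $\sigma$ by the compressed permutation oracle. We store $I$ as a table with one register for each half-edge, holding a name or $\bot$. Compression for an inverse query creates a superposition of half-edges, which we can do exactly. Compression for a forward query reflects one register in the vector $(|\bot\rangle-|S'\rangle)/\sqrt2$. Here $S'$ consists of the names of $S$ not held by the other registers. Since $|S\setminus S'|=O(DQ)$, reflecting in $|\psi\rangle$ instead causes an error of $O(\sqrt{Q/r})$ in norm.

Finally, following [14], we replace each reflection in $|\psi\rangle$ by the reflection in the symmetric subspace of this register and $\ell$ copies of $|\psi\rangle$. For a unit vector $\varphi\perp\psi$, the symmetric part of $\varphi\otimes\psi^{\otimes\ell}$ has norm $(\ell+1)^{-1/2}$. So each replacement causes an error of $O(\ell^{-1/2})$. By Fact 2.1, the total error is $\Lambda^{O(1)}(r^{-1/4}+\ell^{-1/2})$. This is less than $\Lambda^{-3}$ for a suitable $\ell\le\Lambda^{O(1)}$. ∎

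Opening the ends increases the amplitudes of the walk at most polynomially.

**Lemma 3.2.** *For $s\ge1$ and $0\le j\le s$ we have $|T_j(B'/D)_{XR}|\le(sDr)^{O(1)}/\tau$.*

*Proof.* Let $P_1,P_2$ project onto levels $0,\dots,h+1$ of the entrance end and the exit end. Put
$$\beta(M)=\max_{j\le s}\|P_2U_j(M/D)P_1\|.$$
Since $|\alpha_j|\le j/\tau$, the entrance–exit entry of $U_j(J/D)$ is $O(j^2/\tau)$. The unit vectors $e_i$ of the levels of an end satisfy
$$J_{i,i+1}e_{i+1}=Je_i-J_{i,i-1}e_{i-1}\qquad(0\le i\le h),$$
where $e_{-1}=0$ and the coefficients lie in $[1,\sqrt D]$. By the recurrence for $U_j$, moving one index of the entry to the next level costs a factor of at most $2D$ and raises the degree by one. As $(2D)^{2h}\le r^6$, we obtain $\beta(J)\le(sDr)^{O(1)}/\tau$.

Identify the new roots with level $h$, and pad the matrices with zeros. Opening the exit end changes $J$ by a matrix $E=P_2EP_2$, and the norm remains at most $D$. By (2.2), this multiplies $\beta$ by at most $1+4s^2$. The transposed identity gives the same bound for opening the entrance end. Now use $2T_j=U_j-U_{j-2}$. ∎

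## 4 Databases and Extrapolation

We want to run the algorithm of Lemma 3.1 on $G_\rho$ for arbitrarily large $\rho$, with the same set of names. For this we use Zhandry's representation of a random function [19].

Give each vertex $x$ a register with basis $[L]\cup\{\bot\}$. A basis state of these registers is a *database*, that is, a partial map from vertices to names. Let $C_x$ exchange $|\bot\rangle$ and the uniform superposition of $[L]$ in register $x$, and let $C=\bigotimes_xC_x$. Let $\Pi_{x,u}$ project onto the databases in which $x$, and no other vertex, holds $u$. Let $W_x$ add to the answer register the sorted contents of the registers of the neighbours of $x$, together with the bit $[x\in R]$. Then $\widehat W_x=CW_xC$ involves no vertex registers except those of these neighbours.

The *database process* starts with the empty database. It uses the following operators to prepare a copy of $\psi$, to answer a query, and to accept an output:
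$$\mathsf{Prep}=\tfrac1{\sqrt2}\Big(|\bot\rangle\otimes I-|S|^{-1/2}\sum_{x\in S}\sum_u|u\rangle\otimes\Pi_{x,u}C_x\Big),$$
$$\mathsf{Query}=\sum_u|u\rangle\langle u|\otimes\Big(I-\sum_x\Pi_{x,u}+\sum_x\Pi_{x,u}\widehat W_x\Pi_{x,u}\Big),$$
$$\mathsf{Acc}=\sum_u|u\rangle\langle u|\otimes\sum_{x\in X}\Pi_{x,u}.$$
All $\ell$ copies are prepared first. The projections $\Pi_{x,u}$ are mutually orthogonal if either index is fixed. Hence all three operators are contractions, whatever the size of the graph. Let $p(\rho)\in[0,1]$ be the expected squared norm of the final vector on $G_\rho$.

**Lemma 4.1.** $p(r)\ge\Lambda^{-3}/2$.

*Proof.* Choose the names independently, purify this choice, and conjugate by $C$. Except on an event of probability $O(N^2/L)$, the true experiment is described by the displayed formulas with $C\Pi_{x,u}C$ in place of both $\Pi_{x,u}$ and $\Pi_{x,u}C_x$.

We have $\|C_x|u\rangle-|u\rangle\|=O(L^{-1/2})$, and therefore $\|C\Pi_{x,u}C-\Pi_{x,u}\|=O(N/\sqrt L)$. Thus the two versions of $\mathsf{Query}$ and of $\mathsf{Acc}$ differ by $O(N^2/\sqrt L)$.

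For $\mathsf{Prep}$, the difference $C\Pi_{x,u}C-\Pi_{x,u}C_x$ equals $\langle u|_xC_x$ followed by an operator of norm $O(N/\sqrt L)$. Since $\sum_u\|\langle u|_xC_x\varphi\|^2\le\|\varphi\|^2$, each $x$ contributes $O(N/\sqrt L)$. As $L\ge N^6$ and $N\ge r$, the total error is $O((t+\ell)/r)$. ∎

**Lemma 4.2.** *The limit $p(\infty)$ of $p(\rho)$ over even $\rho$ exists, and $p(r)\le2p(\infty)+\Lambda^{O(1)}/\sqrt r$.*

*Proof.* Expand all sums over vertices in the squared norm. Also expand each $\widehat W_x$ over the possible partners of the half-edges at $x$. Every term involves at most $\Delta=O(\ell+Dt)$ vertices and at most $\Delta$ pairs of half-edges. It is the product of three factors:

- a power $|S|^{-j/2}$ with $j\le2\ell$;
- the indicator that the specified pairs are matched;
- a number depending only on the *pattern* of the term, that is, the classes of its vertices, the equalities between them, and the specified pairs.

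The last factor does not depend on $\rho$, because all other vertex registers remain $\bot$.

The number of ways to place a pattern is a polynomial in $\rho$. Put $m_{ij}=n_iB'_{ij}$. Any $e$ disjoint compatible pairs between classes $i\ne j$ are all matched with probability $\prod_{b<e}(\rho m_{ij}-b)^{-1}$. Inside class $i$, the probability is $\prod_{b<e}(\rho m_{ii}-2b-1)^{-1}$. Hence for $\rho>2\Delta$ and $y=\rho^{-1/2}$,
$$p(\rho)=\frac{F(y)}{Z(y)},\qquad Z(y)=\prod_{i\le j,\ m_{ij}>0}\ \prod_{b=1}^{2\Delta}\Big(1-\frac{by^2}{m_{ij}}\Big),$$
where $F$ is a Laurent polynomial with exponents at most $\delta=2\ell+2\Delta+4k^2\Delta$. Since $p$ is bounded, $F$ has no negative exponents. Thus $p(\infty)=F(0)$.

Let $\rho_1=4\delta^2$ and $y_1=\rho_1^{-1/2}$. On $[0,y_1]$ we have $\frac12\le Z\le1$. Every point of this interval is within $y_1^3$ of a point $\rho^{-1/2}$ with $\rho\ge\rho_1$ even, and there $|F|\le1$. Let $M$ be the maximum of $|F|$ on the interval. Markov's inequality for polynomials gives $|F'|\le2\delta^2M/y_1$. Hence $M\le1+M/2$, so $M\le2$. Since $r\ge\rho_1$,
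$$p(r)\le2F(r^{-1/2})\le2F(0)+16\delta^3r^{-1/2}.\qquad∎$$

## 5 The Limit on the Tree

In this section, we describe $p(\infty)$ by a process on the infinite tree.

Choose a covering map $\theta$ from the tree onto a component of $G_\rho$ as follows. The vertex $\theta(o)$ is uniform, and we extend outwards by uniformly random bijections of half-edges. The distribution of $\theta$ is $\Gamma$-invariant because $G_\rho$ is regular.

Let $\omega(v)$ be the class of $\theta(v)$. The distribution $\mu$ of $\omega$ depends only on $B'$ and the $n_i$. The root has class $i$ with probability $n_i/\nu$, where $\nu=\sum_in_i$. At each vertex, the classes that its children must have are arranged uniformly at random.

The group $\Gamma$ acts unitarily on $L^2(\mu)$. Let $P_R,P_X$ be multiplication by the indicators of $\omega(o)=R$ and $\omega(o)=X$, and let $\xi,\eta$ be these indicators scaled to unit vectors. The corresponding unit vector for $S$ is
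$$\zeta=D^{-1/2}\sum_{|g|=1}g\xi.\tag{5.1}$$

Let $\pi$ be any unitary representation of $\Gamma$. We let $\mathcal H(\pi)$ be the Hilbert space of families $(f_d)$ of vectors of $\pi$, indexed by the finite nonempty databases $d$ on the tree, such that $f_{gd}=gf_d$. The norm is
$$\|f\|^2=\sum_{d:\ o\in\operatorname{dom}d}\frac{\|f_d\|^2}{|\operatorname{dom}d|}.$$
Let $\mathcal D_u$ be the set of databases in which $o$, and no other vertex, holds $u$. By translation, the part of $\mathcal H(\pi)$ in which $u$ occurs exactly once is isometric to $\ell^2(\mathcal D_u)\otimes\pi$. We write $[u,\zeta]$ for the family that has value $\zeta$ at the database $\{o\mapsto u\}$ and vanishes outside its orbit.

The *tree process* acts on the tensor product of the algorithm's space with $\bigoplus_{j\le\ell}\mathcal H(\pi)^{\otimes j}$, where $\pi=L^2(\mu)$. Its initial vector is
$$2^{-\ell/2}\sum_{I\subseteq[\ell]}(-1)^{|I|}L^{-|I|/2}\sum_{(u_i)_{i\in I}\text{ distinct}}|u_I\rangle\otimes\operatorname{Sym}\bigotimes_{i\in I}[u_i,\zeta].\tag{5.2}$$
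Here $|u_I\rangle$ has $\bot$ in the registers outside $I$, and $\operatorname{Sym}$ is the sum over all orders of the factors divided by $\sqrt{|I|!}$. This vector has norm at most one.

A query at $u$ acts as the identity unless $u$ occurs exactly once among all $j$ databases. In that case, we identify the factor containing $u$ with $\ell^2(\mathcal D_u)\otimes\pi$ and apply
$$W^0\otimes I+(W^1-W^0)\otimes P_R.\tag{5.3}$$
Here $W^b$ is the contraction $\Pi_{o,u}\widehat W_o\Pi_{o,u}$ with the membership bit set to $b$. Acceptance applies $P_X$ to this factor, and is zero if the output does not occur exactly once. Different names $u$, and different positions of the factor, give orthogonal blocks.

**Lemma 5.1.** *The final vector of the tree process has squared norm $p(\infty)$.*

*Proof.* We let $\rho\to\infty$; constants in this proof may depend on everything except $\rho$. Call the vertices $x$ chosen in $\mathsf{Prep}$ *sources*.

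Only $O(\rho^{j-1})$ tuples of $j$ sources contain two entries at distance at most $4t+2$. Each contributes a vector of norm $O(\rho^{-j/2})$, and tuples with different underlying sets contribute orthogonal vectors. So we may discard these tuples at a cost of $o(1)$.

A query changes only neighbours of the vertex holding the queried name, and that vertex keeps its name. Thus each source gives rise to a nonempty cluster of named vertices within distance $t$ of it. The database determines the clusters: two named vertices lie in the same cluster exactly if their distance is at most $2t$. Replace a database by the symmetrised tensor product of its clusters. This is an isometry, and after it a query acts on the one cluster containing the queried name. In this tensor product description we may restore the discarded tuples, again at a cost of $o(1)$.

Call a source *good* if its ball of radius $3t+1$ is a tree. The expected proportion of sources that are not good is $O(1/\rho)$, so we discard them. Let $F$ be a vector supported on clusters within distance $t$ of good sources. Define
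$$f_d(\theta)=\sqrt{|V(G_\rho)|}\;F(\theta d)$$
if $\operatorname{dom}d$ has diameter at most $2t$ and $\theta$ is injective on it, and $f_d(\theta)=0$ otherwise. Every such cluster containing $\theta(o)$ has exactly one lift of this kind containing $o$. The definition of the norm therefore gives $\|f\|=\|F\|$.

This isometry turns $\mathsf{Query}$ into (5.3). Indeed, $\theta$ maps the neighbours of $o$ bijectively to those of $\theta(o)$, and the sorted answer does not depend on their order. It turns $\mathsf{Acc}$ into $P_X$, and the initial vector into (5.2) up to $o(1)$. Starting from (5.2), all functions of $\theta$ that arise depend only on $\omega$. Since all operators are contractions, the lemma follows. ∎

## 6 Reduction to the Quotient Matrix

### 6.1 Additive Functions

We call $f\in L^2(\mu)$ *additive* if it is a finite sum of functions of the form $\phi(\omega(v),\omega(v'))$, where $vv'$ is an edge of the tree. The additive functions form a $\Gamma$-invariant subspace containing $\xi$ and $\eta$. On this subspace, $P_R$ and $P_X$ almost have rank one.

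**Lemma 6.1** (Rank One Lemma). *For every additive $f$,*
$$\|P_Rf-\langle\xi,f\rangle\xi\|\le r^{-1/2}\|f\|,$$
*and similarly for $P_X$ and $\eta$.*

*Proof.* Let $\mathcal R$ be the event $\omega(o)=R$. The square of the left-hand side is $\mu(\mathcal R)\operatorname{Var}(f\mid\mathcal R)$.

For $v\ne o$, let $\operatorname{tp}(v)$ be the pair consisting of the class of the parent of $v$ and the class of $v$. Reveal $\omega(o)$, and then reveal the classes of the children of each vertex in breadth-first order. Consider the martingale of conditional expectations of $f$.

The step at $v$ affects only the summands of $f$ on edges below $v$. Their conditional expectations before and after this step depend only on $\operatorname{tp}(v)$ and the classes just revealed. Hence the conditional variance of the step is a function $V_v(\operatorname{tp}(v))\ge0$. Given $\mathcal R$, the step at $o$ is deterministic. Therefore
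$$\|f\|^2\ge\sum_{v\ne o}\mathbb E\,V_v(\operatorname{tp}(v)),\qquad \operatorname{Var}(f\mid\mathcal R)=\sum_{v\ne o}\mathbb E[V_v(\operatorname{tp}(v))\mid\mathcal R].\tag{6.1}$$
The terms with $|v|\le h$ in the second sum vanish, because all children of such a vertex lie in the next level of the opened end.

We claim that for $|v|\ge h+1$ and every pair $\gamma$ of classes,
$$\mu(\mathcal R)\Pr[\operatorname{tp}(v)=\gamma\mid\mathcal R]\le r^{-1}\Pr[\operatorname{tp}(v)=\gamma].\tag{6.2}$$
Without conditioning, the pair $(i,j)$ has probability $n_iB'_{ij}/(D\nu)$. If $|v|=h+1$, then $\mathcal R$ determines $\operatorname{tp}(v)$, and the unconditional probability of this pair is $q^h/\nu=r\mu(\mathcal R)$. This proves (6.2) at depth $h+1$. Further along a ray, both distributions evolve by the same Markov chain, so the inequality persists. Inserting (6.2) in (6.1) proves the lemma. The argument for $X$ is the same. ∎

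### 6.2 Bounding the Tree Process

Let
$$m=2t+2,\qquad\alpha'_j=T_j(B'/D)_{XR},\qquad\kappa=2m\max_{j<m}|\alpha'_j|.$$

**Lemma 6.2.** *There is a unitary representation $\pi'$ of $\Gamma$ with vectors $\xi',\eta'$ of norm at most $\sqrt\kappa$ such that $\langle\eta',g\xi'\rangle=\langle\eta,g\xi\rangle$ whenever $|g|<m$.*

*Proof.* The path from $o$ to $g$ is mapped by $\theta$ to a non-backtracking random walk. Since the partition is equitable and $n_R=n_X$, we have $\langle\eta,g\xi\rangle=p_{|g|}(B')_{XR}$.

Let $x_1,\dots,x_m$ be the zeros of $T_m(x/D)$, and put
$$\lambda_i=\frac1m\Big(\alpha'_0+2\sum_{j=1}^{m-1}\alpha'_jT_j(x_i/D)\Big).$$
Then $\sum_i|\lambda_i|\le\kappa$. The discrete orthogonality of the Chebyshev polynomials gives $\sum_i\lambda_iT_j(x_i/D)=\alpha'_j$ for $j<m$. By linearity, $\sum_i\lambda_ip_j(x_i)=p_j(B')_{XR}$ for $j<m$. With the vectors of Fact 2.2, take
$$\xi'=\bigoplus_i\sqrt{|\lambda_i|}\,v_{x_i},\qquad\eta'=\bigoplus_i\operatorname{sgn}(\lambda_i)\sqrt{|\lambda_i|}\,v_{x_i}.\qquad∎$$

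**Lemma 6.3.** $\sqrt{p(\infty)}\le(2t+1)r^{-1/2}+\sqrt\kappa\,(1+D\kappa)^{\ell/2}(1+2\sqrt\kappa)^t$.

*Proof.* In the tree process, replace $P_R$ by $|\xi\rangle\langle\xi|$ and $P_X$ by $|\eta\rangle\langle\eta|$. The operators of this *rank one process* are contractions, and its vectors are additive in every tensor factor. By Lemma 6.1, applied in each orthogonal block, a query on such a vector changes by at most $2r^{-1/2}$, and acceptance by at most $r^{-1/2}$. In view of Lemma 5.1, this accounts for the first term.

Now run a process in the representation $\pi\oplus\pi'$. Let $\tilde\xi=\xi\oplus\xi'$. We use $\tilde\xi$ in place of $\xi$ in (5.1) and (5.2), and $|\tilde\xi\rangle\langle\xi\oplus0|$ in place of $P_R$ in (5.3). Projecting every factor onto $\pi$ maps this process to the rank one process.

The initial vector has norm at most $(1+D\kappa)^{\ell/2}$. Each query differs by at most $2\sqrt\kappa$ from the contraction obtained by setting $\xi'=0$. So the vector $\Phi$ before acceptance satisfies
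$$\|\Phi\|\le(1+D\kappa)^{\ell/2}(1+2\sqrt\kappa)^t.$$

By induction on $s$, after $s$ queries every database $d$ that occurs has diameter at most $2s$. Moreover, its tensor factor lies in the span of those $g\tilde\xi$ for which $g$ is within distance $2s+1$ of every vertex of $\operatorname{dom}d$. Indeed, a query adds only neighbours of the queried vertex, and the only new translate of $\tilde\xi$ is the one at that vertex.

Thus in the block of an output $u$, the factor containing $u$ lies in the span of the $g\tilde\xi$ with $|g|<m$. By Lemma 6.2, the functionals $\langle\eta\oplus0|$ and $\langle0\oplus\eta'|$ agree on this span. The second has norm at most $\sqrt\kappa$. Hence the final vector of the rank one process has norm at most $\sqrt\kappa\,\|\Phi\|$. ∎

*Proof of Theorem 1.1.* We start with the upper bound. Let $A$ be the adjacency matrix of $G$ and $Y$ the vertex–class incidence matrix. As the partition is equitable, $AY=YB$ (see [12]). So $\alpha_s$ is also the entrance–exit entry of $T_s(A/D)$. Szegedy's walk implements a unitary having $T_s(A/D)$ as a block with $O(s)$ queries [9, 18]. Amplitude amplification then finds the exit with $O(s/|\alpha_s|)$ queries.

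For the lower bound, suppose that $\min\{\tau,w\}>\Lambda^{a'}$, where $a'$ is sufficiently large in terms of $a$. Choose $h$ with $\Lambda^a\le r\le\Lambda^{a+1}$. Lemma 3.2 gives $\kappa\le(\Lambda r)^{O(1)}/\tau\le1/r$. By Lemmas 4.1, 4.2 and 6.3,
$$\tfrac12\Lambda^{-3}\le p(r)\le\Lambda^{O(1)}r^{-1/2}.$$
For sufficiently large $a$ this is a contradiction. Hence $kDQ\ge\min\{\tau,w\}^{1/a'}$. ∎

## 7 Disordered Chains

In this section, constants may depend on $D$ and on the distribution of the back-degrees. For $\phi\in\mathbb C$, let
$$A_j=\begin{pmatrix}\gamma_j&0\\0&\gamma_j^{-1}\end{pmatrix}\begin{pmatrix}\cos\phi&\sin\phi\\-\sin\phi&\cos\phi\end{pmatrix},\qquad\gamma_j=\sqrt{\frac{D-b_j}{b_j}}.$$

**Lemma 7.1.** *There is a constant $C$ such that the following holds for $u\ge1$ and $|\operatorname{Im}\phi|\le1$. With probability at least $1-2^{-\lfloor n/(Cu^2)\rfloor}$, some interval $[i,j]$ of the random layers satisfies $\|A_j\cdots A_i\|>e^u$.*

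*Proof.* The group $SL_2(\mathbb C)$ acts on hyperbolic three-space, with $d(x_0,Mx_0)=2\log\|M\|$ for a base point $x_0$. For a random point $Y$, put $\operatorname{Var}Y=\inf_z\mathbb E\,d(z,Y)^2$.

For $\gamma>0$, the matrix $\operatorname{diag}(\gamma,\gamma^{-1})$ moves every point by at least $2|\log\gamma|$. As $\gamma_j$ is nonconstant, there is a constant $c_0>0$ with $\operatorname{Var}(A_jx)\ge c_0$ for all points $x$ and all $\phi$. Let $Y$ be independent of $A_j$, with barycentre $b$. Applying Fact 2.3 at $A_j^{-1}z$ gives
$$\operatorname{Var}(A_jY)\ge\operatorname{Var}Y+\operatorname{Var}(A_jb)\ge\operatorname{Var}Y+c_0.$$
Hence the product $M$ over a block of $l$ layers satisfies $\mathbb E\log^2\|M\|\ge c_0l/4$.

Suppose that, with probability more than $1/2$, no initial product in the block has norm above $e^u$. Restart the product whenever its norm exceeds $e^u$. The factors have bounded norm, so $\log\|M\|$ is $O(u)$ times one plus the number of restarts. There are $i$ or more restarts with probability at most $2^{-i}$. Thus $\mathbb E\log^2\|M\|=O(u^2)$, which is impossible if $l$ is a sufficiently large multiple of $u^2$. Disjoint blocks are independent, and the lemma follows. ∎

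*Proof of Theorem 1.2.* Let $u=n^{1/3}$ and $s=\lceil e^{\varepsilon u}\rceil$ for a small constant $\varepsilon>0$. Fix $\phi$ with $\operatorname{Im}\phi=1/s$, and put $z=e^{\mathrm i\phi}$ and $E=D\cos\phi$. For an interval $I$ of layers, let $J_I$ be the restriction of $J$ and let $\mathcal G_I=(E-J_I)^{-1}$. By (2.1), $\|\mathcal G_I\|=O(s^2)$.

We first check that the $A_j$ are transfer matrices. Let $m_j$ be the number of edges between $V_j$ and $V_{j+1}$, so that $m_j=\gamma_j^2m_{j-1}$. Suppose that $(JF)_j=EF_j$, and put $f_i=F_i/\sqrt{|V_i|}$. Then
$$m_j(f_{j+1}-f_j\cos\phi)=m_{j-1}(f_j\cos\phi-f_{j-1}).$$
It follows that the vectors $y_j=\sqrt{m_j}\,(f_j\sin\phi,\ f_{j+1}-f_j\cos\phi)^{\mathsf t}$ satisfy $y_j=A_jy_{j-1}$. The map $(F_j,F_{j+1})\mapsto y_j$ has norm $O(1)$, and its inverse has norm $O(1/|\sin\phi|)=O(s)$.

Suppose that the event of Lemma 7.1 occurs. Then some transfer matrix for $F$ has an entry of size $\Omega(e^u/s)$. After moving the endpoints by at most one, we obtain an interval $I=[i,j]$ and a solution on $I$ with
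$$F_{i-1}=0,\qquad F_i=1,\qquad|F_{j+1}|=\Omega(e^u/s).$$
This solution satisfies $(E-J_I)F|_I=J_{j,j+1}F_{j+1}e_j$. Hence $|\mathcal G_I(i,j)|=O(se^{-u})$. Two applications of the resolvent identity give
$$\mathcal G_{[0,K]}(0,K)=\mathcal G_{[0,K]}(0,i-1)\,J_{i-1,i}\,\mathcal G_I(i,j)\,J_{j,j+1}\,\mathcal G_{[i,K]}(j+1,K)=O(s^5e^{-u}).$$
Therefore, for sufficiently small $\varepsilon$,
$$\mathbb E\,|\mathcal G_{[0,K]}(0,K)|=O\big(s^5e^{-u}+s^22^{-u/C}\big)=O(s^{-3}).$$

Average over the circle $|z|=e^{-1/s}$. By Markov's inequality, the average of $|\mathcal G_{[0,K]}(0,K)|$ is at most $s^{-2}$ with probability $1-O(1/s)$. In that case, (2.1) and Cauchy's formula give $|U_j(J/D)_{0K}|=O(s^{-2})$ for all $j\le s$. For large $n$, this implies $|\alpha_j|\le1/s$ for all $j\le s$. For $j>s$ we use $|\alpha_j|\le1$. Thus $\tau\ge s$. ∎

## 8 Conclusions

For regular hierarchical graphs of large width, the walk on the quotient matrix determines the quantum query complexity of traversal up to a polynomial. In particular, a disordered stretch that localises the walk is an obstacle for every quantum algorithm.

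We have not optimised the exponent in Theorem 1.1. Our proof uses the tree ends in Section 3 and Lemma 6.1, and the divisibility of the class sizes in Lemma 4.2. It does not cover the models of [3] that lack these properties.

Theorem 1.2 gives the exponent $n^{1/3}$, while the upper bounds of [3] suggest $\sqrt n$. By Theorem 1.1, determining the right exponent is now purely a question about random Jacobi matrices.
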